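\documentclass[12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dcp}{\delta_{CP}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Octant sensitivities of T2HK, T2HKK and DUNE\\ when the $\nu_e$ cross section is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations find that moving one Hyper-Kamiokande tank to Korea (T2HKK) gives a poorer sensitivity to the octant of $\theta_{23}$ than keeping both in Kamioka (T2HK). We show that this order is reversed when the $\nu_e$ and $\bar\nu_e$ cross sections are arbitrary functions of energy. The appearance data of T2HK and DUNE then carry no octant information. For T2HKK we construct a combination of the two spectra whose mean is exactly the difference between the true and test values of $\sin^2\theta_{23}$, whatever the true and test CP phases. It yields a lower bound on the Poisson $\chi^2$ which is proportional to the exposure and holds for every cross section and matter profile, without any expansion of the probability. For baselines in the ratio 4:1 (295 km and 1180 km) we find a two-energy version in closed form. We also obtain a ceiling valid for all detector layouts. Near maximal mixing and without backgrounds, the 4:1 layout with 88\% of the mass in Korea reaches at least 66\% of it. The mass hierarchy is taken as known, and the numerical values refer to an idealized two-line beam.
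\end{abstract}

\maketitle

\section{Introduction}

The parameters $\theta_{12}$, $\theta_{13}$, $\Delta m^2_{21}$ and $|\Delta m^2_{31}|$ are now well measured. The next long-baseline experiments aim at the mass hierarchy, the phase $\dcp$ and the octant of $\theta_{23}$, that is, whether $\theta_{23}$ lies below $45^\circ$ (LO) or above it (HO). Since $\nu_\mu$ disappearance is nearly blind to the octant, the answer is expected from the $\nu_\mu\to\nu_e$ rate, which is roughly proportional to $\sin^2\theta_{23}$. This makes the octant a normalization measurement, which depends on how well the $\nu_e$ cross section is known.

T2HK \cite{HK,HKsens} and DUNE \cite{DUNE} each have one far site, at 295 km and 1300 km respectively. T2HKK \cite{T2HKK} has one tank at 295 km and a second in Korea, at about 1100 km. In ref.~\cite{CDG}, Chakraborty, Deepthi and Goswami compared the three setups. They found that T2HK has the best octant sensitivity, and traced the loss in T2HKK to the weak dependence of the Korean probability on $\theta_{23}$. Ref.~\cite{T2HKK} arrived at the same order. Recently, Pinheiro and Urrea \cite{PU} allowed data-driven deformations of the $\nu_e$ cross sections. For $\theta_{23}=43.3^\circ$ the octant sensitivity of T2HK then falls from about $3\sigma$ to $0.3\sigma$, and that of DUNE from $2.6\sigma$ to $1.7\sigma$. Their remedy is an external cross-section measurement.

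The work closest to ours is that of Kajita, Minakata, Nakayama and Nunokawa \cite{KMNN}. Building on the cancellation of errors between identical detectors \cite{IKMN}, they showed by simulation that the solar term in Korea can resolve the octant, for systematic errors of prescribed size (see also \cite{HO}). In ref.~\cite{Smirnov} it was noted that only the solar term survives at a node of the atmospheric amplitude. In ref.~\cite{Han} a projection removing the $\dcp$ terms was used to bound a distance between probability spectra, with cross sections and statistics left out. To our knowledge, no earlier work gives an octant sensitivity which is guaranteed for an arbitrary $\nu_e$ cross section.

In this work we obtain such a guarantee. We show that T2HKK has an octant $\chi^2$ which grows linearly with exposure for all $\dcp$ and all cross sections, while the appearance $\chi^2$ of a single site vanishes. We then find a baseline ratio at which the bound can be written down explicitly, and show that no other layout can do much better. All results are analytic, and no simulation has been used.

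The paper is arranged as follows. Section~\ref{prob} derives an identity for the probabilities at two baselines. Section~\ref{details} specifies the event rates and the $\chi^2$. Section~\ref{sens} contains the sensitivities, and section~\ref{exposure} the optimal exposures. We conclude in section~\ref{concl}.

\section{Probabilities at two baselines}\label{prob}

We write $\theta=\theta_{23}$, $\delta=\dcp$, $s=\sin\theta$, $c=\cos\theta$ and $t=\tan\theta$. Primes denote test values. Both $\theta$ and $\delta$ can be rotated out of the Hamiltonian \cite{YKT}, leaving
\begin{equation}
\tilde H=\frac{1}{2E}\,\tilde U\,{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,\tilde U^T+{\rm diag}(V,0,0),\qquad \tilde U=R_{13}R_{12}.
\end{equation}
The matter potential $V$ is any bounded function of position. If $\tilde S$ is the corresponding evolution matrix, the exact appearance probability is
\begin{equation}
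P=|s\,a+c\,b\,e^{i\delta}|^2=s^2p+c^2q+\re(z\gamma),\label{P}
\end{equation}
where $a=\tilde S_{e3}$ and $b=\tilde S_{e2}$ are the atmospheric and solar amplitudes, and
\begin{equation}
p=|a|^2,\qquad q=|b|^2,\qquad \gamma=a^*b,\qquad z=\sin2\theta\,e^{i\delta}.
\end{equation}
Antineutrinos obey the same formula, with $a$ and $b$ the complex conjugates of the amplitudes for $-V$.

Consider two detectors $d=1,2$ at baselines $L_1<L_2$, at the same energy. An unknown cross section multiplies $P_1$ and $P_2$ by the same factor. The test values can therefore be told from the true ones only if $P_1P_2'-P_2P_1'$ is non-zero. Multiplying out eq.~(\ref{P}) gives
\begin{align}
P_1P_2'-P_2P_1'={}&(s^2-s'^2)\,O+\sin2\theta\,\sin2\theta'\,\sin(\delta-\delta')\,C\nonumber\\
&+\re\big[(s^2z'-s'^2z)\,X+(c^2z'-c'^2z)\,Y\big],\label{id}
\end{align}
where
\begin{equation}
O=p_1q_2-p_2q_1,\quad C=\im(\gamma_1^*\gamma_2),\quad X=p_1\gamma_2-p_2\gamma_1,\quad Y=q_1\gamma_2-q_2\gamma_1.
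\end{equation}
Here we used $s^2c'^2-c^2s'^2=s^2-s'^2$ and
\[
\re(z\gamma_1)\re(z'\gamma_2)-\re(z\gamma_2)\re(z'\gamma_1)=\im(zz'^*)\im(\gamma_1^*\gamma_2).
\]

The coefficient of $O$ contains neither CP phase. In ref.~\cite{CDG} the octant sensitivity is governed by the slope $p-q$ (there called $\beta_1-\beta_3$), which is small in Korea. Here it is governed by $O=q_1q_2\,(p_1/q_1-p_2/q_2)$. The values tabulated in that reference for normal hierarchy at 0.6 GeV give $p_1/q_1\simeq47$ and $p_2/q_2\simeq2$. Thus the feature which flattens the Korean probability is the one which makes $O$ large.

To isolate $O$ we need the following fact. \emph{For $2.2<L_2/L_1<15$ and any two matter profiles, the six real functions $O$, $C$, $\re X$, $\im X$, $\re Y$, $\im Y$ are linearly independent on every energy interval.} This holds for neutrinos and antineutrinos separately, and for either hierarchy. We show it in four steps.

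(i) The six functions are the $2\times2$ minors of the matrix with rows $\pi_d=(p_d,q_d,\re\gamma_d,\im\gamma_d)$. A linear relation among them reads $\pi_1K\pi_2^T=0$, with $K$ a constant antisymmetric $4\times4$ matrix. The amplitudes are entire functions of $u=1/E$, so a relation on an interval holds for all $u>0$.

(ii) As $u\to\infty$, the pair $(a,b)$ at baseline $L$ approaches
\begin{equation}
\sum_{i=1}^3v_i\,e^{-i(\Delta m_{i1}^2Lu/2+\phi_i)},\qquad v_i=\tilde U_{ei}\,(\tilde U_{3i},\tilde U_{2i}),\qquad \phi_i=\tilde U_{ei}^2\int_0^LV\,dx.\label{limit}
\end{equation}
To see this, pass to the interaction picture of the part of $\tilde H$ which is diagonal in the mass basis. The remaining generator is bounded and oscillates with frequencies proportional to $u$. Its integral tends to zero uniformly along the path, by the Riemann--Lebesgue lemma. One integration by parts then shows that its evolution operator tends to the identity. The limit of $\pi_1K\pi_2^T$ is a trigonometric polynomial in $u$. Since it tends to zero, it vanishes identically.

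(iii) The frequencies of this polynomial are $(\ell L_1+\ell'L_2)/2$, where $\ell$ and $\ell'$ run over the seven numbers $0,\pm\Delta m^2_{21},\pm\Delta m^2_{31},\pm\Delta m^2_{32}$. Two frequencies can coincide only if $L_2/L_1$ is a ratio of two non-zero differences of these numbers. Let $\Delta m^2_A$ be the largest splitting, for which data give $\Delta m^2_A>32\,\Delta m^2_{21}$. In magnitude, a difference equals $\Delta m^2_{21}$ or $2\Delta m^2_{21}$, or lies between $\Delta m^2_A-2\Delta m^2_{21}$ and $2\Delta m^2_A$. Every ratio is therefore below $32/15$ or above 15, and all 49 frequencies are distinct. Hence $K$ vanishes between any Fourier coefficient of $\pi_1$ and any Fourier coefficient of $\pi_2$. This forces $K=0$, provided the four limiting entries of each $\pi_d$ are linearly independent.

(iv) A real combination of these entries is a Hermitian form $Q$ evaluated on eq.~(\ref{limit}). If it vanishes identically, its six non-zero frequencies give $Q(v_i,v_j)=0$ for $i\ne j$. Orthogonality of $\tilde U$ gives $v_1+v_2+v_3=0$, so $Q(v_i,v_i)=0$ as well. The vectors $v_3=s_{13}(c_{13},0)$ and $v_2=c_{13}s_{12}(-s_{13}s_{12},c_{12})$ are independent. Thus $Q=0$, which completes the argument.

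Let $j$ label a \emph{channel}, by which we mean a true energy together with a choice of $\nu$ or $\bar\nu$. Every interval contains six energies at which the six functions have a non-zero determinant. By continuity, so does every sufficiently fine grid. On such a grid there are real weights $\omega_j$ with
\begin{equation}
\sum_j\omega_jO_j=1,\qquad \sum_j\omega_jC_j=\sum_j\omega_jX_j=\sum_j\omega_jY_j=0.\label{weights}
\end{equation}
These weights do not depend on $\theta$, $\theta'$, $\delta$ or $\delta'$, and eq.~(\ref{id}) becomes
\begin{equation}
\sum_j\omega_j\,(P_{1j}P'_{2j}-P_{2j}P'_{1j})=\sin^2\theta-\sin^2\theta'.\label{blind}
\end{equation}

\section{Experimental and analysis details}\label{details}

\subsection*{Event rates}

Let $i$ run over the observed appearance bins of all detectors and both horn polarities. Let $R_i^{dj}\ge0$ be the number of events which channel $j$ at detector $d$ contributes to bin $i$ for unit probability. It includes the flux, the true cross section, the efficiency and the energy smearing. The true and test rates are
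\begin{equation}
N_i=B_i+\sum_{d,j}R_i^{dj}P_{dj},\qquad N_i'=B_i+\sum_{d,j}R_i^{dj}\,k_j\,P'_{dj}.
\end{equation}
Both $R$ and the backgrounds $B_i$ are proportional to the exposure ${\cal E}$. The factors $k_j\ge0$ are free, with no pull term, and are common to the two sites. They describe any change of the $\nu_e$ and $\bar\nu_e$ cross sections as functions of true energy, together with any flux or efficiency error shared by the sites.

We assume that the backgrounds, the smearing and the relative flux and efficiency of the sites are known. For the lower bounds we also assume that the response can be unfolded, i.e.\ that the columns of $R$ are linearly independent. This allows finite resolution, wrong-sign events and different off-axis angles. Unless stated otherwise, the hierarchy and the oscillation parameters other than $\theta$ and $\delta$ are fixed at their true values.

As in ref.~\cite{CDG} we use the Poisson statistic, here marginalized over $\delta'$ and all the $k_j$:
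\begin{equation}
\chi^2(\theta')=\inf_{\delta',\,k}\;2\sum_i\Big\{N_i'-N_i+N_i\ln\frac{N_i}{N_i'}\Big\}.\label{chi}
\end{equation}
Disappearance data and priors on the $k_j$ add non-negative terms, so our lower bounds remain valid when they are included. The upper bounds refer to the appearance data.

\subsection*{A lower bound on the Poisson statistic}

Suppose that some bin weights $w_i$ satisfy $\sum_iw_i(N_i'-B_i)=0$ for all $k$. Choose their overall sign so that $M\ge0$ in
\begin{equation}
M=\sum_iw_i(N_i-B_i),\qquad \Sigma=\sum_iN_iw_i^2,\qquad F=\max_i\,(0,-w_i).
\end{equation}
Then, for all $k$,
\begin{equation}
2\sum_i\Big\{N_i'-N_i+N_i\ln\frac{N_i}{N_i'}\Big\}\ \ge\ \frac{M^2}{\Sigma+MF}.\label{lemma}
\end{equation}
This follows from the standard variational form of the relative entropy. For $g>-1$, each brace is at least $N_i\ln(1+g)-gN_i'$, because the difference is the same non-negative brace with $N_i'$ replaced by $(1+g)N_i'$. Also, for $g\ge-g_0$ with $0\le g_0<1$,
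\[
g-\ln(1+g)=\int_0^g\frac{v\,dv}{1+v}\le\frac{g^2}{2(1-g_0)}.
\]
Taking $g=\lambda w_i$ and $g_0=\lambda F$, the left side of eq.~(\ref{lemma}) is at least $2\lambda M-\lambda^2\Sigma/(1-\lambda F)$. The choice $\lambda=M/(\Sigma+MF)$ gives the result. No Gaussian approximation is involved.

\section{Octant and CP discovery potential of T2HK, T2HKK and DUNE}\label{sens}

\subsection*{Octant sensitivity}

With a single far site, take any $\theta'$ and any $\delta'$ for which the $P_j'$ do not vanish. The choice $k_j=P_j/P_j'$ reproduces every bin. Hence
\begin{equation}
\chi^2_{\rm T2HK}(\theta')=\chi^2_{\rm DUNE}(\theta')=0\label{zero}
\end{equation}
at every exposure. Any sensitivity left in such an analysis must come from disappearance data or from constraints on the cross section.

For T2HKK, $L_2/L_1\simeq3.7$ and the weights of eq.~(\ref{weights}) exist. Since $R$ has independent columns, its pseudo-inverse gives bin weights with
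\begin{equation}
\sum_iw_iR_i^{1j}=\omega_jP'_{2j},\qquad \sum_iw_iR_i^{2j}=-\omega_jP'_{1j}.
\end{equation}
The weighted test signal is $\sum_j\omega_jk_j(P_{2j}'P_{1j}'-P_{1j}'P_{2j}')=0$ for all $k$. By eq.~(\ref{blind}), the weighted true signal is $s^2-s'^2$.

The $w_i$ scale as $1/{\cal E}$ and are continuous in the angles. Let $\Sigma_0/{\cal E}$ and $F_0/{\cal E}$ be the maxima of $\sum_iN_iw_i^2$ and of $|w_i|$ over $\theta,\theta',\delta,\delta'$. Both are finite. Eq.~(\ref{lemma}) then gives our main result,
\begin{equation}
\boxed{\ \chi^2_{\rm T2HKK}(\theta')\ \ge\ {\cal E}\;\frac{(\sin^2\theta-\sin^2\theta')^2}{\Sigma_0+|\sin^2\theta-\sin^2\theta'|\,F_0}\ }\label{main}
\end{equation}
for every true $\dcp$. The bound is global, so no degenerate solution at a distant value of $\delta'$ can evade it. Throughout the wrong octant $|s^2-s'^2|\ge|\cos2\theta|/2$. Therefore the whole wrong octant is excluded with $\chi^2\ge25$ once
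\begin{equation}
{\cal E}\ \ge\ \frac{25\,(4\Sigma_0+2|\cos2\theta|\,F_0)}{\cos^22\theta}.\label{suff}
\end{equation}

The constants depend on the flux and the resolution, but finding good weights needs no fit. Let $W$ be a positive definite matrix with $\Sigma\le\omega^TW\omega$ for all angles. Let $\Pi$ be the matrix whose columns are the six functions, with $O$ first. The minimum of $\omega^TW\omega$ under eq.~(\ref{weights}) is then $[(\Pi^TW^{-1}\Pi)^{-1}]_{11}$, the usual least-squares result.

The reversal of the order found in ref.~\cite{CDG} does not require the cross section to be completely free. Suppose that a prior assigns any finite penalty to the deformation $k_j=P_j/P_j'$. The appearance $\chi^2$ of T2HK can never exceed this penalty, whereas eq.~(\ref{main}) grows without limit. Hence T2HKK overtakes T2HK at a finite exposure.

\subsection*{CP sensitivity}

Exchanging the roles of $O$ and $C$ in eq.~(\ref{weights}) isolates the second term of eq.~(\ref{id}). For both CP conserving values $\delta'=0$ and $180^\circ$, this gives $M=\sin2\theta\sin2\theta'\,|\sin\delta|$. By eq.~(\ref{lemma}), the CP discovery $\chi^2$ of T2HKK also grows linearly with exposure for every cross section, in either test octant. For a single site it vanishes as before.

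\subsection*{Baselines in the ratio 4:1}

We now give a case in which the weights can be written down. In this subsection we take a common constant density for both paths and use the second-order probability \cite{Cervera,Akhmedov}, as in ref.~\cite{CDG}. It corresponds to
\begin{equation}
a=\sin2\theta_{13}\,\Delta\,\sinc(\Delta\mp\xi)\,e^{\mp i\Delta},\qquad b=\sin2\theta_{12}\,\Delta_{21}\sinc\xi,\label{approx}
\end{equation}
with upper signs for neutrinos. Here $\sinc x=\sin x/x$, $\Delta=\Delta m^2_{31}L/4E$, $\Delta_{21}=\Delta m^2_{21}L/4E$ and $\xi=VL/2$.

Take one neutrino energy $E_+$ and one antineutrino energy $E_-$, each at the second atmospheric node of the far detector, $\Delta\mp\xi=2\pi$ at $L_2$. There $a_2=0$, so $C$ and $X$ vanish and only $Y$ remains to be cancelled. Both $\Delta$ and $\xi$ are proportional to $L$. At Kamioka the two lines therefore share the value
\begin{equation}
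\Delta\mp\xi=x_0\equiv2\pi L_1/L_2.
\end{equation}
Eq.~(\ref{P}) gives $P_2=c^2q_2$ and $P_1=c^2q_1\,y_\pm$, with
\begin{equation}
y_\pm=1+Z^2+2Z\cos(\tilde\delta\pm x_0),\qquad \tilde\delta=\delta+\xi_1,\label{y}
\end{equation}
\begin{equation}
Z=Z_0\tan\theta,\qquad Z_0=\frac{\sin2\theta_{13}\,|\Delta m^2_{31}|}{\sin2\theta_{12}\,\Delta m^2_{21}}\;\frac{\sinc x_0}{\sinc\xi_1}.
\end{equation}
For inverted hierarchy the two energies are exchanged, $x_0\to-x_0$ and $\delta\to\delta+\pi$. None of the bounds below changes.

Let the sites be at the same off-axis angle, with a fraction $f$ of the mass in Korea. The ratio of the Kamioka and Korean signal counts in each line is then $r_\pm=\mu y_\pm$, where
\begin{equation}
\mu=\frac{1-f}{f}\,\frac{\sinc^2\xi_1}{\sinc^2\xi_2}.
\end{equation}
Adding the two lines, we find
\begin{equation}
r_++r_-=2\mu\,\big(1+Z_0^2\tan^2\theta+2Z_0\tan\theta\,\cos x_0\cos\tilde\delta\big).\label{sum}
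\end{equation}
The last term vanishes for $x_0=\pi/2$, i.e.\ for
\begin{equation}
L_2=4L_1=1180\ {\rm km}.
\end{equation}
\emph{At this baseline the sum of the two ratios measures $\tan^2\theta_{23}$, independently of $\dcp$ and of both cross sections.} The condition on the baselines does not involve the density, the hierarchy or the mass splittings. The distance is within the range available in Korea \cite{T2HKK}, and table~\ref{nodes} shows that both energies are near the 0.6 GeV peak of the J-PARC flux. At 1100 km the last term of eq.~(\ref{sum}) is present but small.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$L_2$ (km) & $E_+$ (GeV) & $E_-$ (GeV) & $\xi_2$ & $x_0$ & $\kappa=|\cos x_0|$ & $Z_0$\\
\hline
1100 & 0.529 & 0.582 & 0.298 & 1.685 & 0.114 & 6.319\\
1180 & 0.566 & 0.627 & 0.319 & $\pi/2$ & 0 & 6.823\\
\hline
\end{tabular}
\caption{The two lines for normal hierarchy, $L_1=295$ km and density 2.8 g/cm$^3$ ($\xi_1=0.080$). We use $\sin^22\theta_{13}=0.085$, $\sin^2\theta_{12}=0.304$, $\Delta m^2_{21}=7.40\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=2.50\times10^{-3}$ eV$^2$, as in ref.~\cite{CDG}.}
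\label{nodes}
\end{table}

Suppose that each line gives $n$ signal events in Korea, with backgrounds $B_1$ at Kamioka and $B_2$ in Korea. Assign the weight $1/\mu$ to each Kamioka count and $-y'_\pm$ to each Korean count. The weighted test signal vanishes for all $k_\pm$, and
\begin{equation}
M=n\,\Big|\sum_\pm(y_\pm-y'_\pm)\Big|,\qquad \Sigma=\sum_\pm\Big[\frac{\mu ny_\pm+B_1}{\mu^2}+(n+B_2)\,y_\pm'^2\Big].
\end{equation}
Define
\[
h(Z)=1+Z^2+2\kappa Z,\qquad D=(Z+Z')(|Z-Z'|-2\kappa),
\]
and assume $D>0$. For all $\delta$ and $\delta'$, eq.~(\ref{y}) gives
\[
M\ge2nD,\qquad \sum_\pm y_\pm\le2h(Z),\qquad \sum_\pm y_\pm'^2\le2\,[h(Z')^2+4Z'^2].
\]
The right side of eq.~(\ref{lemma}) increases with $M$, so
\begin{equation}
\chi^2(\theta')\ge\frac{2nD^2}{G+DF},\qquad G=\Big(1+\frac{B_2}{n}\Big)\big[h(Z')^2+4Z'^2\big]+\frac{h(Z)}{\mu}+\frac{B_1}{n\mu^2}.\label{lines}
\end{equation}
For $Z'>Z$ the negative weights are those of Kamioka, and $F=1/\mu$. For $Z'<Z$ they are those of Korea, and we may take $F=(1+Z')^2$.

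This bound increases as $\theta'$ moves away from $\theta$. For $Z'<Z$, $D$ grows while $G$ and $F$ fall. For $Z'>Z$, $D/Z'^2$ grows while $G/Z'^4$ falls. The value at $\theta'=45^\circ$ therefore holds over the entire wrong octant.

As a benchmark, suppose that each line gives a 187 kt tank $N_0=55$ events for a probability $\sin^22\theta_{12}\,\Delta_{21}^2$. This number does not depend on the baseline. It corresponds to about 1300 signal events per line at Kamioka, the scale of a ten-year run \cite{HK}. For two such tanks, $n=2fN_0c^2\sinc^2\xi_2$. We take the backgrounds to be either zero, or $B_1=900(1-f)$ and $B_2=900f(L_1/L_2)^2$. The latter is about 1.5\% of the count for unit probability.

Table~\ref{bounds} lists the results. The test angles $49.5^\circ$ and $43.5^\circ$ are the degenerate solutions of the disappearance channel quoted in ref.~\cite{CDG}. As an example, for 1180 km, $f=1/2$, $\theta=42^\circ$ and $\theta'=49.5^\circ$, one has $Z^2=37.74$, $Z'^2=63.82$, $n=29.36$ and $\mu=1.033$. Without backgrounds, eq.~(\ref{lines}) gives $39930/4520=8.8$.

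\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{true $\theta_{23}=42^\circ$} & \multicolumn{2}{c|}{true $\theta_{23}=48^\circ$}\\
\cline{2-5}
Layout & $\theta'=49.5^\circ$ & all of HO & $\theta'=43.5^\circ$ & all of LO\\
\hline
T2HK & 0 & 0 & 0 & 0\\
295 + 1100 km, $f=0.5$ & 6.2 (2.9) & 0.6 (0.3) & 2.3 (1.1) & 0.8 (0.3)\\
295 + 1180 km, $f=0.5$ & 8.8 (4.5) & 1.8 (0.9) & 3.8 (2.1) & 1.7 (0.9)\\
295 + 1180 km, $f=0.88$ & 14.2 (7.5) & 2.8 (1.5) & 6.1 (3.4) & 2.8 (1.5)\\
\hline
\end{tabular}
\caption{Appearance $\chi^2$ in the two-line benchmark with arbitrary cross sections, valid for every true $\dcp$. The first row is exact. The others are the lower bounds of eq.~(\ref{lines}), rounded down. Values in brackets include backgrounds.}
\label{bounds}
\end{table}

The parameters $\theta_{13}$, $\theta_{12}$ and $\Delta m^2_{21}$ affect the ratios only through $Z_0$. Eq.~(\ref{lines}) therefore also covers their marginalization. For instance, an adverse 2\% shift of the test $Z_0$ lowers the entry 8.8 to 7.7. An error on $\Delta m^2_{31}/E$ displaces the nodes and is not covered. By eq.~(\ref{approx}), an error of 0.3\% changes the Korean counts by up to about 7\%, which is half their combined statistical error in the benchmark.

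\subsection*{Finite normalization errors}

The same benchmark indicates where the order of the two setups changes. This estimate, unlike the bounds above, uses the Gaussian approximation. Give each line a normalization error $\sigma$, common to both tanks. Take 1180 km, $f=1/2$, $\theta=45^\circ$ and $\tilde\delta=0$. At this point the two lines have opposite derivatives in $\delta$, so $\delta$ decouples.

The slopes $g_d=\partial\ln P_d/\partial s^2$ are $g_1=2(Z_0^2-1)/(Z_0^2+1)=1.916$ and $g_2=-2$. The counts per line are $N_1=1305$ and $N_2=26.6$. Minimizing over the normalization gives $\chi^2\simeq I\,(s^2-s'^2)^2$ per line, with
\begin{equation}
I_{\rm T2HK}=\frac{g_1^2}{\sigma^2+1/(2N_1)},\qquad I_{\rm T2HKK}=\frac{N_1N_2}{N}(g_1-g_2)^2+\frac{\bar g^2}{\sigma^2+1/N},
\end{equation}
where $N=N_1+N_2$ and $\bar g=(N_1g_1+N_2g_2)/N$. T2HKK is the better setup for $\sigma>4.1\%$. With backgrounds, $N_d$ is replaced by $N_d^2/(N_d+B_d)$ and the crossing moves to 5.3\%. In both cases it falls as ${\cal E}^{-1/2}$. This is consistent with the order found in refs.~\cite{CDG,T2HKK} for errors of a few per cent, and shows that the order depends on those errors and on the exposure.

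\section{Optimal exposures}\label{exposure}

We next ask whether some other arrangement of detectors could do much better. Here we return to the exact amplitudes and allow any number of sites and any response. Let
\[
N_i^\odot=c^2\sum_{d,j}R_i^{dj}q_{dj}
\]
be the count in bin $i$ due to the solar term alone, and let $N^\odot=\sum_iN_i^\odot$. We show that
\begin{equation}
\chi^2(\theta')\le4N^\odot\epsilon^2\Big(1+\frac\eta3\Big),\qquad \epsilon=\Big|1-\frac{t}{t'}\Big|,\qquad \eta=\epsilon\,\max_i\sqrt{N_i^\odot/N_i'},\label{ceiling}
\end{equation}
where $N_i'$ is evaluated at $\delta'=\delta$ and $k_j=s^2/s'^2$. Since this $k$ is constant, the ceiling applies even if only one overall normalization is unknown.

At this test point the atmospheric parts of the true and test amplitudes agree, and the amplitudes differ by $c|b|\epsilon$ in modulus. Each count is the squared norm of a vector made of $\sqrt{B_i}$ and the amplitudes weighted by $\sqrt{R_i^{dj}}$. The triangle inequality thus gives
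\begin{equation}
\big|\sqrt{N_i}-\sqrt{N_i'}\big|\le\epsilon\sqrt{N_i^\odot}.
\end{equation}
Write $\sqrt{N_i}=(1+v)\sqrt{N_i'}$, so that $v\le\eta$. The contribution of the bin to eq.~(\ref{chi}) is $8N_i'\int_0^v(1+x)\ln(1+x)\,dx$. The integrand is at least $x$ for $-1<x\le0$, and at most $x+x^2/2$ for $x\ge0$. The contribution is therefore at most $4N_i'v^2(1+\eta/3)$. Summing over bins gives eq.~(\ref{ceiling}).

The solar count cannot be raised by a choice of baseline or matter profile. The part of $\tilde H$ which couples the second state to the other two has norm $\sin2\theta_{12}\,\Delta m^2_{21}/4E$, and without it $b=0$. Duhamel's formula gives
\begin{equation}
|b|\le\sin2\theta_{12}\,\Delta_{21}.
\end{equation}
The factor $L^2$ in $q$ is cancelled by the dilution of the flux, as in the familiar argument for the CP asymmetry \cite{Marciano}. For a given beam, total mass and run time, $N^\odot$ is thus bounded by a number common to all layouts. In our benchmark, $N^\odot\le4N_0c^2$.

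When $\theta'$ is at the octant boundary, $\epsilon$ is proportional to $|\cos2\theta|$ near maximal mixing. The scaling ${\cal E}\propto1/\cos^22\theta$ in eq.~(\ref{suff}) therefore cannot be improved. The constant is nearly optimal as well. For $L_2=4L_1$, no backgrounds and $\theta,\theta'\to45^\circ$, we have $D\to2Z_0^2\epsilon$, while $\eta$ and $DF$ tend to zero. The ratio of eq.~(\ref{lines}) to the ceiling for all layouts tends to
\begin{equation}
Z_0^4\left[\frac{(1+Z_0^2)^2+4Z_0^2}{f\,\sinc^2\xi_2}+\frac{1+Z_0^2}{(1-f)\,\sinc^2\xi_1}\right]^{-1}=\frac{2167}{2533/f+47.7/(1-f)}.
\end{equation}
This is 0.42 for equal tanks. Its maximum is 0.66, at $f=0.88$. In this limit, and within eq.~(\ref{approx}), the least exposure needed by any layout in this beam is thus fixed to within a factor of about 1.5, for every $\dcp$. The optimum puts most of the mass in Korea because Kamioka serves only as a reference and has far more events.

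The benchmark corresponds to a total of 3.74 Mt-yr. For true $\theta_{23}=42^\circ$, table~\ref{bounds} shows that $\chi^2\ge25$ at $\theta'=49.5^\circ$ is guaranteed by 10.7 Mt-yr with equal tanks at 295 km and 1180 km. With $f=0.88$, 6.6 Mt-yr suffices. With backgrounds these numbers become 20.8 and 12.5 Mt-yr. No finite exposure achieves this at T2HK.

The ceiling also shows what cannot be done. For $\theta=48^\circ$ and $\theta'=43.5^\circ$ the benchmark gives $4N^\odot\epsilon^2\le11.44$. If the background in each bin is at least 1.5\% of the count for unit probability, then $|b|\le1$ gives $\eta\le0.94$. It follows that $\chi^2<15.1$. At this exposure no choice of baselines reaches $4\sigma$ from appearance data without information on the normalization.

\section{Conclusions}\label{concl}

We have studied the octant sensitivities of T2HK, T2HKK and DUNE with the $\nu_e$ and $\bar\nu_e$ cross sections left arbitrary. The appearance data of a single far site then have no sensitivity. For T2HKK, the exact identity~(\ref{blind}) removes the cross sections and both CP phases together. It leads to the bound~(\ref{main}), which grows linearly with exposure for any matter profile. The Korean detector, which is a handicap for the octant in ref.~\cite{CDG}, thus supplies a sensitivity which the deformations of ref.~\cite{PU} cannot remove. The same construction applies to CP violation.

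For baselines of 295 km and 1180 km, the sum of a neutrino and an antineutrino event ratio measures $\tan^2\theta_{23}$ directly. With 88\% of the mass in Korea, and in the absence of backgrounds, this layout comes within a factor of about 1.5 of the best possible exposure near maximal mixing.

These results have definite limits. The lower bounds assume that the hierarchy, $\Delta m^2_{31}$, the backgrounds and the detector response are known. The general bound also fixes $\theta_{12}$, $\theta_{13}$ and $\Delta m^2_{21}$. It covers a broad beam with finite resolution, but we have evaluated the constants only for two lines. The values for the real J-PARC spectrum require a numerical calculation, and we expect them to be lower than those of table~\ref{bounds}. Even in the benchmark, ten years with equal tanks guarantee only about $1\sigma$ to $3\sigma$ at the degenerate solution. A second site therefore offers an independent determination of the octant, while a $5\sigma$ result at the planned exposures will in general still need a cross-section measurement.

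\end{document}
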